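# Path Cover, Hamiltonicity, and Independence Number: A Short Proof by Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the theorem of Gallai and Milgram, $\alpha(G)$ disjoint paths suffice to cover the vertices of a graph $G$. Fomin, Golovach, Jedličková, Kratochvíl, Sagunov, and Simonov (STOC 2026) proved an algorithmic extension. In time $2^{k^{O(k^4)}}n^{O(1)}$, one can find either a minimum path cover, or a path cover $\mathcal P$ along with an independent set of size $|\mathcal P|+k$.

We give a short, elementary proof of their theorem, which also lowers the running time to $2^{k^{O(1)}}n^{O(1)}$. The key observation is that any two vertices with $k$ common neighbors may be made adjacent. Once this is done exhaustively, the graph splits into cliques, and two reduction rules shrink it to $k^{O(1)}$ non-isolated vertices. The method also gives a short proof of their second theorem, on list topological minor embeddings.

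## 1 Introduction

A *path cover* of a graph $G$ is a family of vertex-disjoint paths containing all its vertices. Gallai and Milgram [8] showed in 1960 that the minimum size $\operatorname{pc}(G)$ of a path cover is at most the independence number $\alpha(G)$. Both numbers are NP-hard to compute. Nevertheless, Fomin et al. [6] showed that a fixed-parameter algorithm can always either beat the Gallai–Milgram bound by $k$ or find an optimal cover.

Their proof passes through topological minors and spanning linkages in highly connected graphs. We show that local exchanges of edges suffice.

### 1.1 Our contribution

We prove the main theorem of [6], with the factor $2^{k^{O(k^4)}}$ in the running time replaced by $2^{k^{O(1)}}$.

**Theorem 1.** *Given an $n$-vertex graph $G$ and an integer $k\ge1$, one can compute in time $2^{k^{O(1)}}n^{O(1)}$ a path cover $\mathcal P$ of $G$ and, in addition,*

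- *either conclude correctly that $|\mathcal P|=\operatorname{pc}(G)$, or*
- *find an independent set of $G$ with at least $|\mathcal P|+k$ vertices.*

The second outcome is impossible when $k\ge\alpha(G)$. Trying $k=1,2,\dots$ therefore solves Path Cover and Hamiltonian Path in time $2^{\alpha(G)^{O(1)}}n^{O(1)}$.

The proof of Theorem 1 occupies Sections 2 and 3 and uses no outside result. In particular, it does not need the second theorem of [6], on which the original proof rests. That theorem can be proved by the same method, so we treat it separately in Section 4.

Let $H$ be a graph with a list $L(z)\subseteq V(G)$ for each $z\in V(H)$. A *list TM-embedding* of $H$ in $G$, or simply an *embedding*, consists of distinct *branch vertices* $f(z)\in L(z)$ and of an $f(y)$–$f(z)$ path for each $yz\in E(H)$. The paths must be internally disjoint and have no branch vertex as an internal vertex. The *size* of an embedding is the number of vertices it uses.

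**Theorem 2.** *Given $G$, $H$, $L$, and an integer $k\ge1$, one can in time $2^{|H|^{O(1)}2^{O(k)}}|G|^{O(1)}$ find an embedding of maximum size, or conclude correctly that there is no embedding, or find an independent set of $G$ of size $k$.*

The running time in [6] is $2^{|H|^{O(k)}k^{O(k^2)}}|G|^{O(1)}$.

### 1.2 Overview of Theorems 1 and 2

The proof in [6] first reduces Theorem 1 to covers with $O(k^2)$ paths and then calls Theorem 2. To prove Theorem 2, it decomposes the graph into highly connected pieces. It builds spanning linkages in the pieces using the theorems of Menger, Ramsey, and Thomas and Wollan [14]. Finally, it enumerates the ways of gluing these linkages together.

*Overview of the proof of Theorem 1.* We make no use of high connectivity or linkages. Given a cover with $p$ paths, we look for a smaller cover or an independent set of size $p+k$. For this purpose, it is harmless to join two vertices that have $k$ common neighbors (Lemma 2). The threshold does not depend on $p$.

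Once all such edges are added, we use a locally optimal independent set to partition the graph into cliques and $O(k^3)$ further vertices. Only $O(k^2)$ pairs of the cliques are adjacent (Lemmas 1 and 3). Some minimum cover then uses few edges outside the cliques, so most of these edges can be deleted. What remains is solved by brute force (Lemma 4).

*Overview of the proof of Theorem 2.* The plan is the same. Now the ends of every path must stay fixed, so we require more common neighbors before adding an edge.

### 1.3 Related Work

Jedličková and Kratochvíl [11] solved Hamiltonian Path and Path Cover in polynomial time for each fixed $\alpha(G)$. Fixed-parameter tractability is due to [6], which contains the only earlier proof of Theorem 1 that we know. Marin [13] recently extended Theorem 2 to a more general parameter, using the algorithm of [6] as a subroutine.

Our ingredients have the following origins.

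- Closure operations for Hamiltonicity go back to Bondy and Chvátal [3]. Ainouche and Christofides [1] gave a closure that compares common neighborhoods with independent sets. Lemma 2 adapts it to path covers, using the successor argument of Chvátal and Erdős [5].
- The notion of a $c$-closed graph is due to Fox et al. [7]. Lemma 1 is the argument by which Koana, Komusiewicz, and Sommer [12] bound Ramsey numbers of these graphs.
- Lemma 3 condenses the path transformations of [6, Section 3] into one step.
- Lemma 4 is in the spirit of the kernels for graphs that are close to a disjoint union of cliques [2] or are given with a small clique cover [4]. The uncrossing in Claim 1 is standard (see, e.g., [10]). Case (c) of Claim 2 is the exchange used in [6, Lemma 1].

What is new is the observation that a closure with threshold $k$ respects both outcomes of Theorem 1 and creates the clique structure that such kernels need.

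## 2 Preliminaries

Graphs are finite, simple, and undirected. A path may consist of a single vertex. For vertices $x,y$ of a path $P$, we write $P[x,y]$ for the subpath traversed from $x$ to $y$. On an oriented path, $x^-$ and $x^+$ denote the predecessor and the successor of $x$.

A graph is *$c$-closed* if any two nonadjacent vertices have fewer than $c$ common neighbors. This property passes to induced subgraphs. To *$c$-close* a graph $G$, we add one edge at a time, always between nonadjacent vertices with at least $c$ common neighbors in the current graph. In polynomial time, this yields a $c$-closed graph $G^*$.

**Lemma 1 (Clique Lemma).** *In a $c$-closed graph, one can find in polynomial time an independent set $I$ and a partition of the vertex set into cliques $C_v$, $v\in I$, and a set $Y$, with the following property. If $q$ is the number of pairs of vertices of $I$ lying in a common component, then $|Y|\le cq$, and at most $q$ pairs of the cliques are joined by an edge.*

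*Proof.* Starting from $I=\emptyset$, enlarge the independent set $I$ as long as possible by adding a vertex or by exchanging one vertex for two. Let $C_v$ consist of $v$ and the vertices whose only neighbor in $I$ is $v$. This is a clique, since two nonadjacent vertices of $C_v$ could replace $v$ in $I$.

Let $Y$ be the set of remaining vertices. Each of them is a common neighbor of two vertices of $I$, and these two lie in one component. Hence $|Y|\le cq$. Finally, if an edge joins $C_u$ and $C_v$, then $u$ and $v$ lie in one component. ∎

## 3 Proof of Theorem 1: Path cover via closure

Fix $k\ge1$. A *$p$-witness* in a graph is a path cover with fewer than $p$ paths or an independent set with at least $p+k$ vertices. We prove three lemmas and then combine them.

### 3.1 Closure Lemma

**Lemma 2 (Closure Lemma).** *Let $u,v$ be nonadjacent vertices of $G$ with at least $k$ common neighbors. A $p$-witness in $G+uv$ can be turned into a $p$-witness in $G$ in polynomial time.*

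*Proof.* An independent set of $G+uv$ is independent in $G$, so let the witness be a path cover. We may assume that it uses $uv$ and has exactly $p-1$ paths. Otherwise, deleting $uv$ already leaves a witness.

Obtain $G'$ from $G$ by adding a set $U$ of $p-1$ vertices, each adjacent to all other vertices. Arrange the paths of the cover cyclically, with one vertex of $U$ after each path. This is a Hamiltonian cycle of $G'+uv$ through $uv$. Deleting $uv$ gives a Hamiltonian path $R$ of $G'$, which we orient from $u$ to $v$.

Let $N$ be the set of common neighbors of $u$ and $v$ in $G'$. Then $|N|\ge k+p-1$, so the set
$$J=\{u\}\cup\{x^+ : x\in N\}$$
has at least $p+k$ vertices. If $J$ is independent in $G'$, then it avoids $U$ and is a $p$-witness in $G$. Otherwise, one of two cases holds.

- There is an edge $ux^+$ with $x\in N$. Then traverse $R[u,x]$ and $R[v,x^+]$, and return to $u$.
- There is an edge $x^+y^+$ with $x,y\in N$ and $x$ before $y$. Then traverse $R[u,x]$, $R[v,y^+]$, and $R[x^+,y]$, and return to $u$.

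In both cases we obtain a Hamiltonian cycle of $G'$. Deleting $U$ from it leaves a path cover of $G$ with at most $p-1$ paths. ∎

### 3.2 Separator Lemma

**Lemma 3 (Separator Lemma).** *Given a graph $G$ and a path cover $\mathcal P$ with $p$ paths, one can find in polynomial time either a $p$-witness or a set $S$ of fewer than $3k$ vertices such that $G-S$ has more than $p-4k$ components.*

*Proof.* Call a path *open* if its ends are distinct and nonadjacent, and *cyclic* otherwise. The vertices of a cyclic path can be traversed by a path starting at any one of them.

Any cover with at most $p$ paths, at least $k$ of them open, yields a $p$-witness. Indeed, we may assume that it has exactly $p$ paths. If ends of two different paths are adjacent, we join these paths. Otherwise, both ends of every open path and one end of every cyclic path form an independent set of size at least $p+k$.

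So assume that $\mathcal P$ has fewer than $k$ open paths. Assume also that no edge joins two cyclic paths, since such an edge lets us merge them into one path.

Form a bipartite graph whose sides are the cyclic paths and the vertices of the open paths. A vertex is adjacent to a cyclic path if it has a neighbor on that path. Take a maximal matching, and let $S\subseteq V(G)$ be the set of matched vertices. Every unmatched cyclic path has all its outside neighbors in $S$, so it spans a component of $G-S$. If $|S|<3k$, there are more than $p-k-3k$ such paths, and we are done.

Suppose that $|S|\ge3k$. Along each open path, pair the first vertex of $S$ with the second, the third with the fourth, and so on. At most one vertex per open path is left over, so we get at least $k$ pairs. For each pair $x,y$, cut out the subpath between $x$ and $y$, and attach to its ends the cyclic paths matched to $x$ and $y$. Cutting adds at most two paths to the cover, and attaching removes two. The path so formed is open, because its ends lie on different cyclic paths of $\mathcal P$.

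We obtain a cover with at most $p$ paths, at least $k$ of them open, and hence a $p$-witness. ∎

### 3.3 Kernel Lemma

**Lemma 4 (Kernel Lemma).** *Let $G$ be an $n$-vertex graph, given with a set $X$ of at most $r$ vertices and a partition of $V(G)\setminus X$ into cliques, called blocks. Suppose that at most $r$ pairs of blocks are joined by an edge. Then a minimum path cover of $G$ can be found in time $2^{O(r^4\log r)}+n^{O(1)}$.*

*Proof.* A *cross edge* is an edge that does not lie inside a block. Given a path cover, call a vertex *busy* if it is incident with a cross edge of the cover. A non-busy vertex of a block can be *bypassed*, that is, omitted from its path, because its neighbors on the path lie in the same block. Bypassing does not change the set of cross edges in use. Put $\beta=8r$.

**Claim 1.** *Some minimum path cover has at most $\beta$ busy vertices.*

*Proof of Claim 1.* Take a minimum path cover with the fewest cross edges, and orient its paths. Suppose that two of its edges, $xy$ and $x'y'$, both lead from a block $C$ to another block $D$. Replace them by $xx'$ and $yy'$. If the two edges lie on one path, this reverses the segment between them. If they lie on two paths, it joins the two initial segments together and the two final segments together. Either way, we get a cover with equally many paths and fewer cross edges, a contradiction.

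Thus the cover has at most two edges between any two blocks. It also has at most $2|X|$ edges incident with $X$, so it has at most $4r$ cross edges in total. ⌟

**Reduction Rule 1.** Delete one edge of a set $F$ of more than $\beta$ cross edges, provided that $F$ is

- (a) a matching between two blocks, or
- (b) a star whose leaves lie in one block, or
- (c) a star whose leaves lie in pairwise different blocks.

**Claim 2.** *Reduction Rule 1 does not change $\operatorname{pc}(G)$.*

*Proof of Claim 2.* Let $xy$ be the deleted edge, where $x$ is the center if $F$ is a star. Take a cover as in Claim 1 and suppose that it uses $xy$, so that $x$ and $y$ are busy. We remove $xy$ from the cover without increasing the number of paths.

(a) Some edge $x'y'\in F$, with $x'$ in the block of $x$, has no busy end. Bypass $x'$ and $y'$, and replace $xy$ by the path $xx'y'y$.

(b) Some leaf $y'$ is not busy. Bypass it, and replace $xy$ by the path $xy'y$.

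(c) Some leaf $y'$ lies in a block $C$ without busy vertices. The paths meeting $C$ then lie inside $C$. Replace them by one path that spans $C$ and starts at $y'$. Then replace the edge $xy$ by $xy'$. ⌟

The rule preserves the hypotheses of the lemma. Apply it as long as there is a star as in (b) or (c), or a greedily chosen maximal matching between two blocks has more than $\beta$ edges. This takes polynomial time.

Afterwards, every vertex is incident with at most $\beta^2+r$ cross edges. Every cross edge has an end in $X$ or on one of the maximal matchings, and there are at most $r+2\beta r$ such vertices. Hence $O(r^4)$ cross edges remain.

**Reduction Rule 2.** If two vertices of one block are incident with no cross edge, delete one of them.

This rule also preserves $\operatorname{pc}(G)$. The deleted vertex can be bypassed in any cover of the old graph. Conversely, it can be inserted next to the other vertex in any cover of the new graph.

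When Rule 2 no longer applies, a block that meets no cross edge is an isolated vertex. Every other block has at most one vertex that is not on a cross edge. So only $O(r^4)$ vertices are non-isolated. Try all their orderings, cutting each ordering into paths wherever two consecutive vertices are nonadjacent. The best ordering, together with the isolated vertices, gives a minimum path cover. Finally, reinsert the deleted vertices. ∎

### 3.4 Proof of Theorem 1

Let $G^*$ be obtained by $k$-closing $G$. We maintain a path cover $\mathcal P$ of $G$, initially the cover by single vertices. In each round, put $p=|\mathcal P|$ and search for a $p$-witness in $G^*$ as follows, stopping as soon as one is found.

1. Apply Lemma 3 to $G^*$ and $\mathcal P$. Unless it finds a witness, we get a set $S$ with $|S|<3k$ such that $G^*-S$ has $m>p-4k$ components.

2. Apply Lemma 1 to the $k$-closed graph $G^*-S$, obtaining $I$, $Y$, $q$, and the cliques $C_v$. If $|I|\ge p+k$, then $I$ is a witness. Otherwise, let $a_j$ be the number of vertices of $I$ in the $j$-th component. The set $I$ is maximal, so $a_j\ge1$. Since $\sum_j(a_j-1)=|I|-m<5k$, we have
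$$q=\sum_j\binom{a_j}{2}\le\sum_j(a_j-1)^2\le25k^2 .$$

3. Put $X=S\cup Y$, so that $|X|\le3k+25k^3$. Apply Lemma 4 to $G^*$ with the blocks $C_v$ and $r=28k^3$. If the resulting minimum cover has fewer than $p$ paths, it is a witness.

If no witness is found, then $\operatorname{pc}(G)\ge\operatorname{pc}(G^*)\ge p$, and we report that $\mathcal P$ is minimum.

Otherwise, remove the added edges in reverse order, applying Lemma 2 at each removal. This yields a $p$-witness in $G$. If it is an independent set, output it together with $\mathcal P$. If it is a path cover, make it the new $\mathcal P$ and start another round.

There are at most $n$ rounds. Each takes polynomial time, apart from the $2^{O(k^{12}\log k)}$ steps of brute force in Lemma 4. This proves Theorem 1. ∎

## 4 Proof of Theorem 2: List TM-embeddings via closure

Put $h=|V(H)|+|E(H)|+1$ and $c=3h\cdot27^k$. We prove analogues of Lemmas 2 and 4. The only outside result we use is the classical bound on three-color Ramsey numbers.

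**Proposition 1 ([9]).** *If the pairs of a set of size $27^k$ are colored with three colors, then some $k$-element subset has all its pairs of one color.*

### 4.1 Closure Lemma for embeddings

**Lemma 5.** *Let $u,v$ be nonadjacent vertices of $G$ with at least $c$ common neighbors. Given an embedding in $G+uv$, one can find in time $2^{O(k^2)}|G|^{O(1)}$ either an embedding in $G$ that is at least as large, or an independent set of $G$ of size $k$.*

*Proof.* Assume that the embedding uses $uv$. If some common neighbor $x$ is unused, replace $uv$ by $uxv$.

Otherwise, delete $uv$, which leaves at most $h$ paths in $G$. The common neighbors that are not branch vertices are internal vertices of these paths, and there are at least $c-h\ge2h\cdot27^k$ of them. So one path $Q$ has at least $2\cdot27^k$ of them as internal vertices. Orient $Q$. Taking every second such vertex, choose a set $Z$ of $27^k$ common neighbors, no two of them consecutive on $Q$.

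Suppose that $x^-y^-$, $xy$, and $x^+y^+$ are all edges of $G$ for some $x,y\in Z$ with $x$ before $y$. Replace $Q[x^-,y^+]$ by the path that goes from $x^-$ through $Q[y^-,x^+]$ to $y^+$. This frees exactly $x$ and $y$. Reconnecting $u$ and $v$ by the path $uxyv$ gives an embedding in $G$ of the original size.

If there is no such pair, color each pair $x,y\in Z$ by one of the three edges that is missing. Proposition 1 gives a monochromatic $k$-subset, which we find by exhaustive search. Depending on its color, its predecessors, its elements, or its successors form an independent set of size $k$. ∎

### 4.2 Kernel Lemma for embeddings

**Lemma 6.** *Given a partition of $V(G)$ into $t$ cliques, one can find a maximum embedding, or conclude that none exists, in time $2^{(ht)^{O(1)}}|G|^{O(1)}$.*

*Proof.* Regard the cliques as blocks, and consider a maximum embedding with the fewest cross edges, if one exists. The reversal in Claim 1 preserves the ends and the vertex set of a path, so each path has at most $t^2$ cross edges. Call a vertex *busy* if it is a branch vertex or lies on a cross edge of the embedding. There are at most $\beta=2ht^2$ busy vertices. Every other vertex is unused or can be bypassed.

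The exchanges (a) and (b) of Claim 2 only insert non-busy vertices between $x$ and $y$, after bypassing them if they are in use. They therefore turn an embedding into one that is at least as large. Hence cases (a) and (b) of Reduction Rule 1, with the new $\beta$, preserve the existence and the maximum size of an embedding. Apply them as before. The edges between two blocks are then covered by at most $2\beta$ vertices, each incident with at most $\beta$ of these edges. So at most $\beta^2t^2$ cross edges remain.

Mark the ends of all cross edges. For each block $C$, let $C'$ be the set of its vertices on no cross edge. For each $z\in V(H)$, mark $h$ vertices of $C'\cap L(z)$, or all of them if there are fewer. The vertices of $C'$ have the same closed neighborhood. So an unmarked branch vertex $f(z)\in C'$ can trade places with a marked vertex of $C'\cap L(z)$ that is not a branch vertex. We may thus remove all unmarked vertices from the lists.

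In each block that has unmarked vertices, keep just one of them, with weight equal to their number. Give the marked vertices weight one. An embedding that uses unmarked vertices of a block can be made to use only the kept one, by bypassing and trading places. Conversely, the kept vertex can be expanded into a path through all unmarked vertices of its block. It therefore suffices to find an embedding of maximum weight in the remaining graph. This graph has $(ht)^{O(1)}$ vertices, so we can try all choices of branch vertices and paths. ∎

### 4.3 Proof of Theorem 2

Let $G^*$ be obtained by $c$-closing $G$, and apply Lemma 1 to it. If $|I|\ge k$, output $k$ vertices of $I$. Otherwise, the cliques $C_v$ and the single vertices of $Y$ partition $G^*$ into $t\le k+ck^2$ cliques, and we apply Lemma 6.

Every embedding in $G$ is an embedding in $G^*$. So if $G^*$ has none, neither has $G$. Otherwise, take a maximum embedding in $G^*$ and remove the added edges in reverse order, applying Lemma 5 at each removal. Either we meet an independent set of size $k$, which is also independent in $G$, or we end with an embedding in $G$ that is at least as large and hence maximum. Since $t\le h\cdot2^{O(k)}$, the running time is as claimed. ∎

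## 5 Open questions

We have not optimized the polynomial in the exponent of Theorem 1. Is a running time of $2^{O(k)}n^{O(1)}$ possible?

Does Lemma 5 hold with a threshold polynomial in $h$ and $k$? That would improve the running time in Theorem 2 to $2^{(|H|+k)^{O(1)}}|G|^{O(1)}$.

Finally, both closure lemmas reverse subpaths, so they do not address the questions on directed graphs raised in [6]. Is there a useful closure operation in that setting?
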